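\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\act}{\curvearrowright}
\newcommand{\sd}{\bigtriangleup}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of stability for central extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kida proved that an ergodic free stable action of a countable group has an ergodic extension which is stable as an action of a prescribed central extension of the group.
We give a short proof of this theorem, in which the freeness assumption is not needed.
The required central sequence is obtained by labeling the elements of the larger group at random and taking the element of least label in a translate of a F\o lner set.
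\end{abstract}

\maketitle


\section{Introduction}\label{sec-intro}

By Dye's theorem \cite{dye}, there is only one ergodic hyperfinite equivalence relation of type $\mathrm{II}_1$ up to isomorphism, which we denote by $\calr_0$.
A probability-measure-preserving (p.m.p.)\ action $G\act (X, \mu)$ of a countable group is \textit{stable} if its transformation-groupoid $G\ltimes (X, \mu)$ is isomorphic to $\calr_0\times (G\ltimes (X, \mu))$, and the group $G$ is \textit{stable} if it has such an action which is ergodic and free.
The study of these notions goes back to Jones-Schmidt \cite{js}, who showed that stability is detected by central sequences in the full group, and that stable groups are inner amenable.
Many examples are now known; see \cite{kida-bs}, \cite{kida-srt} and \cite{td}.

Kida \cite{kida-sce} proved that stability passes from a group to its central extensions.
This was later used by Kida and Tucker-Drob \cite{ktd} to show that stability of groups is invariant under virtual isomorphism.
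The purpose of this note is to give a short proof of Kida's theorem \cite[Theorem 1.1]{kida-sce}.
We state it without his assumption that the given action is free.

\begin{thm}\label{thm-main}
Let $q\colon G\to \Gamma$ be a surjective homomorphism of countable groups whose kernel $C$ is central in $G$.
Every ergodic stable p.m.p.\ action $\Gamma \act (X, \mu)$ has an ergodic p.m.p.\ extension $\Gamma \act (Z, \zeta)$ such that the action $G\act (Z, \zeta)$ defined through $q$ is stable.
\end{thm}

A group with an ergodic stable p.m.p.\ action, free or not, is stable (\cite[Theorems 1.4 and 3.1]{kida-srt}).
Moreover, by \cite[Theorem 1.1]{kida-srt}, $G$ is stable if the pair $(G, C)$ fails to have property (T), while if the pair has property (T), then stability of $G$ implies that of $G/C$.
Thus, as in \cite{kida-sce}, Theorem \ref{thm-main} has the following consequence:

\begin{cor}[Kida]
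For a central subgroup $C$ of a countable group $G$, the group $G$ is stable exactly when $G/C$ is stable or $(G, C)$ fails to have property (T).
\end{cor}

The outer frame of our proof is Kida's.
The coordinate flips of $\calr_0$ form a central sequence for $\Gamma \ltimes X$, whose lifts to $G$ asymptotically commute with $G$ only modulo $C$.
One corrects the $n$-th lift by an element of $C$ read off from an auxiliary space on which the later flips act trivially, and at the end one passes to an ergodic component.
Almost all the work in \cite{kida-sce} goes into the correction.
There one finds subrelations on which the error is a 1-cocycle, approximates these cocycles by finitely many cocycles on slices, embeds $C$ in a compact group, and co-induces the resulting actions.
When $C$ is infinite, a further approximation using hyperfiniteness leads back from the compact group to $C$.

We replace all these steps with the following observation.
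Since $C$ is central, $\Gamma$ acts on $G$ by conjugation, and hence on the space $Y$ of independent uniform labelings of $G$.
Selecting the element of least label from a finite subset of $G$ is an equivariant operation, and its outcome rarely changes when the subset is changed slightly.
If the subset is a translate of a F\o lner set of $C$, then the error in $C$ is such a slight change.
It only remains to make the later flips act trivially on $Y$, and this is done by erasing the coordinates that they flip.

\begin{rem}
The tools themselves are known.
The Bernoulli shift over the conjugation action is used to produce central sequences in \cite[Section 9]{kec}.
Auxiliary coordinates which select group elements equivariantly appear in the constructions of stable actions in \cite[Section 6]{kida-bs} and \cite[Section 4]{li}.
Selection by least label, together with the estimate in Lemma \ref{lem-min} (ii), is Broder's min-hash \cite{broder}.
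\end{rem}

\begin{rem}
Our argument uses conjugation in the group $G$.
It therefore does not answer the question in \cite[Remark 1.3]{kida-sce} on arbitrary 2-cocycles of stable equivalence relations.
\end{rem}

Section \ref{sec-pre} contains the Jones-Schmidt criterion and the lemma on random labels, and Section \ref{sec-proof} contains the proof of Theorem \ref{thm-main}.
Apart from this criterion, the proof uses only the ergodic decomposition and the existence of F\o lner sets in abelian groups.
All probability spaces are standard, and all sets and maps are Borel.


\section{Preliminaries}\label{sec-pre}

\subsection{The Jones-Schmidt criterion}

Let $G\act (Z, \zeta)$ be a p.m.p.\ action of a countable group.
The groupoid $G\ltimes Z$ is the set $G\times Z$ with the product $(g, hz)(h, z)=(gh, z)$.
A \textit{cocycle} is a homomorphism from this groupoid into a group.
For a map $U\colon Z\to G$, we write $U^\circ z=U(z)z$.
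The \textit{full group} $[G\ltimes Z]$ consists of those $U$ for which $U^\circ$ is bijective, with the product $(U\cdot V)(z)=U(V^\circ z)V(z)$.
For such $U$, the map $U^\circ$ preserves $\zeta$.

\begin{thm}[{\cite[Theorem 3.4]{js}, \cite[Theorem 3.1]{kida-srt}}]\label{thm-js}
An ergodic p.m.p.\ action $G\act (Z, \zeta)$ is stable if there are $U_n\in [G\ltimes Z]$ and $A_n\subset Z$, $n\in \N$, such that
\begin{enumerate}
\item[(a)] $\zeta(U_n^\circ A\sd A)\to 0$ for every $A\subset Z$;
\item[(b)] $\zeta(\{ \, z\mid U_n(gz)\neq gU_n(z)g^{-1}\, \})\to 0$ for every $g\in G$; and
\item[(c)] $\zeta(gA_n\sd A_n)\to 0$ for every $g\in G$, and $U_n^\circ A_n=Z\setminus A_n$ for every $n$.
\end{enumerate}
\end{thm}

The criterion is often stated with (b) replaced by the condition $\zeta(\{ U_n\cdot V\neq V\cdot U_n\})\to 0$ for every $V\in [G\ltimes Z]$.
This follows from (a) and (b), as noted in \cite[Subsection 3.1]{kida-srt}.
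Indeed, $V$ takes countably many values, and $(U_n\cdot V)(z)=(V\cdot U_n)(z)$ whenever $V(z)=V(U_n^\circ z)=g$ and $U_n(gz)=gU_n(z)g^{-1}$.

\subsection{Random labels}\label{subsec-label}

Let $q\colon G\to \Gamma$ and $C$ be as in Theorem \ref{thm-main}.
Equip $[0, 1]^G$ with the product $\nu$ of Lebesgue measures, and let $Y$ be the conull subset of injective maps $y\colon G\to [0, 1]$.
Since $C$ is central, the formula
\[(q(g)y)(a)=y(g^{-1}ag)\qquad (g, a\in G)\]
defines a p.m.p.\ action $\Gamma \act (Y, \nu)$.
For $y\in Y$ and a non-empty finite set $S\subset G$, let $m(S, y)$ be the element of $S$ at which $y$ is smallest.

\begin{lem}\label{lem-min}
For non-empty finite sets $S, T\subset G$, the following hold:
\begin{enumerate}
\item[(i)] $m(gSg^{-1}, q(g)y)=g\, m(S, y)\, g^{-1}$ for all $g\in G$ and $y\in Y$.
\item[(ii)] $\nu(\{ \, y\mid m(S, y)\neq m(T, y)\, \})\leq |S\sd T|/|S|$.
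\end{enumerate}
\end{lem}

\begin{proof}
Assertion (i) holds because $(q(g)y)(gag^{-1})=y(a)$.
For assertion (ii), note that $m(S\cup T, y)$ is uniformly distributed in $S\cup T$, and that if it lies in $S\cap T$, then it equals both $m(S, y)$ and $m(T, y)$.
\end{proof}


\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

We realize $\calr_0$ by the translation action of $H_0=\bigoplus_\N \Z/2\Z$ on $X_0=\prod_\N \Z/2\Z$ with its Haar measure.
Let $H'\act X'$ be a copy of the action $\Gamma \act X$, and let $H=H_0\times H'$ act on $X_0\times X'$ coordinatewise.
Stability means that $H\ltimes (X_0\times X')\simeq \Gamma \ltimes X$.
We use this isomorphism to identify $(X, \mu)$ with the product probability space $X_0\times X'$, and write $x=(x_1, x_2,\ldots ; x')$ for its points.
The isomorphism then takes the form $(h, x)\mapsto (\tau(h, x), x)$, where $\tau \colon H\ltimes X\to \Gamma$ is a cocycle such that $\tau(h, x)x=hx$ and $\tau(\cdot, x)\colon H\to \Gamma$ is bijective.

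\medskip

\noindent \textbf{Erasing coordinates.}
Let $t_n\in H_0$ be the element which flips the coordinate $x_{2n}$.
It is a central involution of $H$.
Define $\pi_k\colon X\to X$ by erasing the coordinates $x_{2n}$ with $n>k$:
\[\pi_k(x_1, x_2,\ldots ; x')=(x_1, x_2,\ldots, x_{2k}, x_{2k+1}, x_{2k+3}, x_{2k+5},\ldots ; x').\]
This map preserves $\mu$.
The same formula defines a homomorphism $\pi_k\colon H\to H$, and we have $\pi_k(hx)=\pi_k(h)\pi_k(x)$.
For every $E\subset X$,
\begin{equation}\label{eq-weak}
\mu(t_nE\sd E)\to 0\quad \textrm{and}\quad \mu(\pi_n^{-1}E\sd E)\to 0.
\end{equation}
Indeed, both quantities are eventually zero if $E$ depends only on $x'$ and finitely many $x_i$, and such sets are dense in the measure algebra.

Define $v_n\colon X\to \Gamma$ and $\alpha_k\colon \Gamma \ltimes X\to \Gamma$ by
\[v_n(x)=\tau(t_n, x)\quad \textrm{and}\quad \alpha_k(\tau(h, x), x)=\tau(\pi_k(h), \pi_k(x)).\]
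The map $\alpha_k$ is a cocycle, being the composition of the homomorphisms
\[\Gamma \ltimes X\simeq H\ltimes X\xrightarrow{\ \pi_k\ }H\ltimes X\xrightarrow{\ \tau \ }\Gamma.\]
The identities for $\tau$ hold everywhere on some invariant conull set $X^*$.
From now on we restrict to the invariant conull set $X^*\cap \bigcap_k\pi_k^{-1}X^*$, so that the identities for $v_n$ and $\alpha_k$ hold at every point.

\begin{lem}\label{lem-erase}
The following assertions hold:
\begin{enumerate}
\item[(i)] If $n>k$, then $\alpha_k(v_n(x), x)=e$ for all $x$.
\item[(ii)] For every $\gamma \in \Gamma$, we have $\mu(D_n(\gamma))\to 1$, where
\[D_n(\gamma)=\{ \, x\in X\mid \alpha_n(\gamma, x)=\gamma \ \textrm{and}\ v_n(\gamma x)=\gamma v_n(x)\gamma^{-1}\, \}.\]
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (i) holds because $\pi_k(t_n)=e$ for $n>k$.
For assertion (ii), partition $X$ into the sets $E_h=\{ \, x\mid \tau(h, x)=\gamma \, \}$, $h\in H$.
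It suffices to show that $\mu(E_h\setminus D_n(\gamma))\to 0$ for each $h$.
Let $n$ be so large that $\pi_n(h)=h$.
If $x$, $\pi_n(x)$ and $t_nx$ all lie in $E_h$, then $\alpha_n(\gamma, x)=\tau(h, \pi_n(x))=\gamma$ and
\[v_n(\gamma x)\gamma =\tau(t_n, hx)\tau(h, x)=\tau(t_nh, x)=\tau(h, t_nx)\tau(t_n, x)=\gamma v_n(x),\]
so that $x\in D_n(\gamma)$.
The assertion now follows from (\ref{eq-weak}).
\end{proof}

\noindent \textbf{The extension and the lifts.}
Let $(Y, \nu)$ be the $\Gamma$-space of Subsection \ref{subsec-label}.
We define a p.m.p.\ action of $\Gamma$ on $(\Omega, \eta)=(X\times Y^\N, \mu \times \nu^\N)$ by
\[\gamma (x, (y_k)_k)=(\gamma x, (\alpha_k(\gamma, x)y_k)_k),\]
and let $G$ act on $X$ and $\Omega$ through $q$.

Fix an enumeration $g_1, g_2,\ldots$ of $G$, and maps $u_n\colon X\to G$ with $q\circ u_n=v_n$.
For $g\in G$ and $x\in D_n(q(g))$, there is a unique $c_n(g, x)\in C$ with
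\[gu_n(x)g^{-1}=u_n(gx)c_n(g, x).\]
Since $C$ is countable, there is a finite set $K_n\subset C$ such that for each $i\leq n$, we have $c_n(g_i, x)\in K_n$ for all $x\in D_n(q(g_i))$ outside a set of measure at most $1/n$.
Since $C$ is abelian, there is a non-empty finite set $F_n\subset C$ with $|cF_n\sd F_n|\leq |F_n|/n$ for all $c\in K_n$.
We define $U_n\colon \Omega \to G$ by
\[U_n(\omega)=m(u_n(x)F_n,\, y_n)\qquad \textrm{for}\ \omega =(x, (y_k)_k).\]
Then $q(U_n(\omega))=v_n(x)$, and hence
\begin{equation}\label{eq-u}
U_n^\circ \omega =(t_nx, (\alpha_k(v_n(x), x)y_k)_k).
\end{equation}
The map $U_n^\circ$ is an involution because $v_n(t_nx)v_n(x)=\tau(t_n^2, x)=e$.
Thus $U_n\in [G\ltimes \Omega]$.

\begin{lem}\label{lem-comm}
For every $g\in G$, we have $\eta(B_n(g))\to 0$, where
\[B_n(g)=\{ \, \omega \in \Omega \mid U_n(g\omega)\neq gU_n(\omega)g^{-1}\, \}.\]
\end{lem}

\begin{proof}
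Let $g=g_i$, $\gamma =q(g)$ and $n\geq i$.
Fix $x\in D_n(\gamma)$ such that $c=c_n(g, x)$ belongs to $K_n$, and let $\omega =(x, (y_k)_k)$.
Since $\alpha_n(\gamma, x)=\gamma$, we have
\[U_n(g\omega)=m(u_n(gx)F_n,\, \gamma y_n).\]
By Lemma \ref{lem-min} (i) and centrality of $F_n$, we also have
\[gU_n(\omega)g^{-1}=m(gu_n(x)g^{-1}F_n,\, \gamma y_n)=m(u_n(gx)cF_n,\, \gamma y_n).\]
With $x$ fixed, $\gamma y_n$ has distribution $\nu$.
By Lemma \ref{lem-min} (ii), these two elements therefore differ with probability at most $|F_n\sd cF_n|/|F_n|\leq 1/n$.
Integrating over $x$, we obtain
\[\eta(B_n(g))\leq \mu(X\setminus D_n(\gamma))+2/n,\]
which tends to $0$ by Lemma \ref{lem-erase} (ii).
\end{proof}

\noindent \textbf{Choosing an ergodic component.}
Let $\eta =\int_W\eta_w\, d\xi(w)$ be the ergodic decomposition of $\Gamma \act (\Omega, \eta)$, and let $P\colon \Omega \to X$ be the projection.
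For every $W'\subset W$, the measure $\int_{W'}P_*\eta_w\, d\xi(w)$ is $\Gamma$-invariant and dominated by $\mu$, so it equals $\xi(W')\mu$ by ergodicity of $\mu$.
Evaluating on a countable algebra generating the Borel sets of $X$, we see that $P_*\eta_w=\mu$ for a.e.\ $w$.

By Lemma \ref{lem-comm}, for each $g\in G$ the functions $w\mapsto \eta_w(B_n(g))$ tend to $0$ in $L^1(\xi)$.
A diagonal argument gives a subsequence $(n_j)_j$ along which they tend to $0$ a.e.\ for every $g$.
We can thus choose an ergodic component $\zeta =\eta_w$ such that
\[P_*\zeta =\mu \quad \textrm{and}\quad \zeta(B_{n_j}(g))\to 0\ \ \textrm{for every}\ g\in G.\]
Put $Z=\Omega$.
Then $\Gamma \act (Z, \zeta)$ is an ergodic p.m.p.\ extension of $\Gamma \act (X, \mu)$, and the sequence $(U_{n_j})_j$ satisfies condition (b) of Theorem \ref{thm-js}.
We check the other two conditions.

By equation (\ref{eq-u}) and Lemma \ref{lem-erase} (i), the map $U_n^\circ$ does not change $x'$, the $x_i$ with $i<2n$, or the $y_k$ with $k<n$.
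Hence a set depending only on $x'$ and finitely many $x_i$ and $y_k$ is invariant under $U_n^\circ$ for all large $n$.
Such sets are dense in the measure algebra of $\zeta$, and each $U_n^\circ$ preserves $\zeta$.
Condition (a) follows.

Finally let $A_n=\{ \, (x, (y_k)_k)\mid x_{2n}=0\, \}$.
Equation (\ref{eq-u}) gives $U_n^\circ A_n=Z\setminus A_n$.
For $g\in G$, the point $g^{-1}x$ lies in the $H$-orbit of $x$, so it differs from $x$ in only finitely many of the coordinates $x_i$.
Each point of $Z$ therefore belongs to $gA_n\sd A_n$ for only finitely many $n$, and $\zeta(gA_n\sd A_n)\to 0$.
This is condition (c).
By Theorem \ref{thm-js}, the action $G\act (Z, \zeta)$ is stable. \qed


\end{document}
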